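\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fM}{\mathfrak M}
\newcommand{\vg}{{\tt g}}
\newcommand{\vh}{{\tt h}}
\newcommand{\hT}{\widehat T}
\newcommand{\ep}{\epsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{rng}}
\newcommand{\domp}{\dom^{+}}
\newcommand{\domv}{\dom_{\rm ver}}
\newcommand{\domvp}{\dom_{\rm ver}^{+}}
\newcommand{\df}[1]{{\bf #1}}

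\title[The root butterfly realization]{A short proof of the root butterfly realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jury, Klep, Mancuso, McCullough and Pascoe determined where a
noncommutative rational function is partially convex, and certified
this convexity by their root butterfly realization. This article gives
a short, elementary proof of both theorems. It rests on the Woodbury
identity and on one evaluation at a nilpotent tuple. The descriptions
of partially convex and of $xy$-convex polynomials follow.
\end{abstract}

\maketitle

\section{Introduction}

Convexity becomes a rigid property when it is required for matrices of
every size. In one variable, Kraus \cite{Kra} showed that, up to an
affine term, a matrix convex function on $(-1,1)$ is a mixture of the
functions $x^2(1+tx)^{-1}$. In several noncommuting (nc) variables the
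role of this formula is played by butterfly realizations, which are due
to Helton, McCullough and Vinnikov \cite{HMV} for rational functions and
to Pascoe and Tully-Doyle \cite{PTD} beyond the rational case.

The matrix inequalities of systems engineering involve parameters
$a=(a_1,\dots,a_\vh)$ as well as unknowns $x=(x_1,\dots,x_\vg)$, and
only convexity in $x$ is needed. Polynomials with this property were
studied in \cite{HHLM,BHM}. Rational functions were treated by Jury,
Klep, Mancuso, McCullough and Pascoe \cite{JKMMP}, whose main result is
a butterfly realization containing the square root of a function of $a$.
The more recent butterfly realizations of \cite{Pas} require a local
convex lift, which, as shown there, a partially convex function need not
have.

The proof in \cite{JKMMP}, the only one we know, has four parts:
a Hessian criterion for convexity; a Schur complement analysis of block
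matrices with a singular corner, showing that the proposed domain is
convex in $x$; a variant of the CHSY Lemma \cite{CHSY}, resting on
linear independence in the free skew field and the absence of rational
identities; and the computation of the realization.

Here the computation is done first, and at an arbitrary base point
instead of at $x=0$. It then shows that each nonempty slice of the
domain is the solution set of a linear matrix inequality, and that the
function lies above its tangent planes there. Thus the first two parts
are not needed. The third is replaced by an evaluation at one explicit
strictly triangular tuple. No result of \cite{JKMMP} is used.

\subsection{Main results}
We use the terminology of \cite{JKMMP}. Let $\bS_n^d$ denote the
$d$-tuples of hermitian $n\times n$ matrices, where $d=\vh+\vg$, and
write its elements as $(A,X)$. A sequence $\cD=(\cD_n)_n$ of sets
$\cD_n\subseteq\bS_n^d$ is \df{free} if it is closed under direct sums
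and unitary conjugation, and \df{open} if each $\cD_n$ is open. It is
\df{open in $x$}, or \df{convex in $x$}, if each slice
$\cD[A]=\{X:(A,X)\in\cD\}$ is open, or convex. It is \df{full} if it
contains a free open set $\cU$ with $\cU_1\neq\emptyset$. Put
$\pi_a(\cD)=\{A:\cD[A]\ne\emptyset\}$.

Throughout, $r\ne0$ is a symmetric nc rational function, regular at the
origin, given by a \df{symmetric minimal realization} (SMR)
\begin{equation}\label{e:smr}
 r=c^*R(a,x)c,\qquad R=L^{-1},\qquad
 L(a,x)=J-\sum_i T_ix_i-\sum_j S_ja_j.
\end{equation}
This means that $J,T_i,S_j$ are hermitian $e\times e$ matrices,
$J^2=I$, $c\in\C^e$, and $e$ is as small as possible. Evaluation is by
tensor products, and a constant matrix such as $c$ stands for
$c\otimes I_n$ at level $n$. The \df{domain} $\dom r$ consists of the
hermitian tuples at which $L$ is invertible.

Let $\ran T$ be the span of the ranges of the $T_i$, and let
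$V:\C^k\to\C^e$ be an isometry onto $\ran T$. (If $T=0$, take $k=1$ and
$V=0$.) Set
\[
 \hT_i=V^*T_iV,\qquad \hT(x)=\sum_i\hT_ix_i,\qquad R_T=V^*RV.
\]
Since $T_i$ is hermitian, $T_i=V\hT_iV^*$.

\subsubsection{The domain of partial convexity}
The function $r$ is \df{convex in $x$} on $\cD\subseteq\dom r$ if
\[
 2\,r\big(A,\tfrac{X+Y}2\big)\preceq r(A,X)+r(A,Y)
\]
whenever the three points lie in $\cD$. If moreover $\cD$ is free, open
in $x$ and convex in $x$, it is a \df{domain of partial convexity} for
$r$. Let
\[
 \domp r=\{(A,X)\in\dom r: R_T(A,X)\succeq0\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{JKMMP}}]\label{t:domain}
One domain of partial convexity for $r$ is $\domp r$. It contains every
full domain of partial convexity for $r$, and so is itself full if any
such domain exists.
\end{theorem}

\subsubsection{The root butterfly realization}
A free set $\cD$ is \df{vertebral} if $(A,0)\in\cD$ whenever
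$(A,X)\in\cD$. A \df{vertebral domain of convexity} is a domain of
partial convexity that is vertebral. Let
\begin{align*}
 \domv r&=\{(A,X)\in\dom r:(A,0)\in\dom r\},\\
 \domvp r&=\{(A,X)\in\domp r:(A,0)\in\domp r\},
\end{align*}
and define rational functions
\begin{equation}\label{e:data}
\begin{aligned}
 w(a)&=R_T(a,0), & \ell(a,x)&=\hT(x)\,b(a),\\
 b(a)&=V^*R(a,0)c, & \quad f(a,x)&=r(a,0)+b(a)^*\,\hT(x)\,b(a).
\end{aligned}
\end{equation}
All four are defined whenever $(A,0)\in\dom r$, and hence on $\domv r$.
The $k\times k$ matrix $w$ is symmetric, the column $\ell$ is linear in
$x$, and $f$ is symmetric and affine linear in $x$.

\begin{theorem}[{\cite[Theorem 1.2]{JKMMP}}]\label{t:root}
With this notation, the following hold.
\begin{enumerate}[\rm(1)]
\item\label{i:1} $\domvp r$ is a vertebral domain of convexity for $r$.
\item\label{i:2} It contains every full vertebral domain of convexity
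 for $r$, and so is itself full if any such domain exists.
\item\label{i:3} A point $(A,X)\in\domv r$ lies in $\domvp r$ if and
 only if
 \[
  w(A)\succeq0\quad\text{and}\quad
  I-\sqrt{w(A)}\,\hT(X)\sqrt{w(A)}\succ0 .
 \]
\item\label{i:4} On $\domv r$ we have
 $r=f+\ell^*w\,(I-\hT(x)w)^{-1}\ell$, and on $\domvp r$,
 \[
  r=f+\ell^*\sqrt w\,\big(I-\sqrt w\,\hT(x)\sqrt w\big)^{-1}\sqrt w\,\ell .
 \]
\end{enumerate}
\end{theorem}

For polynomials the inverse disappears.

\begin{corollary}[{\cite{HHLM}, \cite[Corollary 1.3]{JKMMP}}]\label{c:poly}
Let $\cD$ be a full free set, open in $x$ and convex in $x$. A symmetric
polynomial $p$ is convex in $x$ on $\cD$ if and only if
\begin{equation}\label{e:poly}
 p=f(a,x)+\ell(a,x)^*w(a)\ell(a,x),
\end{equation}
where $f$ is a symmetric polynomial affine linear in $x$,
$\ell=\sum_ix_i\ell_i(a)$ is a column of polynomials, and $w$ is a
symmetric matrix polynomial with $w\succeq0$ on $\pi_a(\cD)$. In that
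case $p$ is convex in $x$ on all of $\pi_a(\cD)\times\bS^\vg$.
\end{corollary}

\subsubsection{$xy$-convexity}
Now let $x$ and $y$ be single variables. An \df{$xy$-pencil} is a linear
combination of $1,x,y,xy,yx$, possibly with matrix coefficients.
A symmetric polynomial $p(x,y)$ is \df{$xy$-convex} if
\[
 p(E^*XE,E^*YE)\preceq E^*p(X,Y)E
\]
for all hermitian $X,Y$ and isometries $E$ with
$E^*XYE=(E^*XE)(E^*YE)$. The remaining theorem of \cite{JKMMP} is a
quick consequence of Corollary~\ref{c:poly}, and the argument shows that
two squares suffice.

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{JKMMP}}]\label{t:xy}
A symmetric $p\in\C\langle x,y\rangle$ is $xy$-convex if and only if
$p=\lambda+\Lambda^*\Lambda$ for a symmetric scalar $xy$-pencil
$\lambda$ and an $xy$-pencil $\Lambda$ with coefficients in $\C^2$.
\end{theorem}

\section{Partially convex nc rational functions}
This section contains the proofs of Theorems~\ref{t:domain}
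and~\ref{t:root} and of Corollary~\ref{c:poly}.

\subsection{Preliminaries}
Write $z=(a,x)$ and $C=(S,T)$, so that $L=J-\sum_{j=1}^dC_jz_j$. Put
$G_j=JC_j$, and for a word $\omega$ in $z$ let $G^\omega$ be the
corresponding product. The Taylor series of $R$ is
$\sum_\omega G^\omega J\,\omega$. Each $G_j$ is self-adjoint for the
nondegenerate hermitian form $[u,v]=v^*Ju$, and the coefficient of
$\omega$ in $r$ is
\begin{equation}\label{e:coeff}
 r_\omega=[G^\omega Jc,Jc].
\end{equation}
Minimality is used only through the following standard fact
(cf.\ \cite[Section 4]{HMV}), whose proof we recall.

\begin{lemma}\label{l:min}
A subspace $\cM\subseteq\C^e$ that contains $Jc$ and is invariant under
every $G_j$ equals $\C^e$.
\end{lemma}

\begin{proof}
The form, the maps $G_j$ and the vector $Jc$ pass to the quotient of
$\cM$ by its invariant subspace $\{u\in\cM:[u,\cM]=0\}$, and
\eqref{e:coeff} persists. In a suitable basis the induced form is given
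by a signature matrix. This yields a symmetric realization of $r$ of
size at most $\dim\cM$, so $\dim\cM=e$.
\end{proof}

\subsection{The slices of $\domp r$}
Equation~\eqref{e:wood} below is the Woodbury identity \cite{Woo}. For
$X=0$, equation~\eqref{e:taylor} is the caterpillar realization of
\cite{JKMMP}, and the formula in item~\ref{i:pos} appears there too.

\begin{lemma}\label{l:slice}
Let $(A,X)\in\dom r$ have size $n$, let $H\in\bS_n^\vg$, and put
\[
 W=R_T(A,X),\qquad B=V^*R(A,X)c,\qquad \Delta=\hT(H).
\]
\begin{enumerate}[\rm(1)]
\item\label{i:gen} $(A,X+H)\in\dom r$ if and only if $I-\Delta W$ is
 invertible, and then
 \begin{align}
  R_T(A,X+H)&=W(I-\Delta W)^{-1},\label{e:wood}\\
  r(A,X+H)&=r(A,X)+B^*\Delta B+(\Delta B)^*R_T(A,X+H)(\Delta B).
  \label{e:taylor}
 \end{align}
\item\label{i:pos} Suppose $W\succeq0$, and put $Q=\sqrt W$ and
 $M=I-Q\Delta Q$. Then $(A,X+H)\in\dom r$ if and only if $M$ is
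 invertible, in which case
 \[
  R_T(A,X+H)=QM^{-1}Q.
 \]
 Moreover, $(A,X+H)\in\domp r$ if and only if $M\succ0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=R(A,X)$ and $\Theta=V\Delta V^*=\sum_iT_i\otimes H_i$. Then
$L(A,X+H)=(I-\Theta R)L(A,X)$ and $\det(I-\Theta R)=\det(I-\Delta W)$,
which gives the first claim. When $R'=R(A,X+H)$ exists,
$R'-R=R'\Theta R=R\Theta R'$. Hence
\[
 R'=R+R'\Theta R\qquad\text{and}\qquad R'=R+R\Theta R+R\Theta R'\Theta R .
\]
Compressing the first identity by $V$ gives \eqref{e:wood}, and
compressing the second by $c$ gives \eqref{e:taylor}.

For item~\ref{i:pos}, we have $\det(I-\Delta Q^2)=\det M$ and
$Q(I-\Delta Q^2)=MQ$. Thus \eqref{e:wood} becomes
$R_T(A,X+H)=QM^{-1}Q$. The hermitian matrix $M$ is the identity on
$\ker Q$, so $M=M_0\oplus I$ on $\ran Q\oplus\ker Q$. For invertible $M$
it follows that $QM^{-1}Q\succeq0$ if and only if $M_0^{-1}\succeq 0$,
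that is, if and only if $M\succ0$.
\end{proof}

\subsection{Maximality of $\domp r$}
The converse half of Theorem~\ref{t:domain} holds under weaker
hypotheses than stated there.

\begin{proposition}\label{p:max}
Suppose $\cD\subseteq\dom r$ is closed under direct sums and open in
$x$, and that $\cD_m$ has an interior point for some $m\ge e$. If $r$ is
convex in $x$ on $\cD$, then $\cD\subseteq\domp r$.
\end{proposition}

As in \cite[Sections 2 and 3]{DHKMV} and \cite{JKMMP}, we take the direct
sum of a given point with a test point and perturb it off the diagonal.
In those papers, and in \cite{HMV}, the test point comes from a
local-global principle for linear dependence (cf.\ \cite{CHSY,BK}).
We obtain it directly from the realization, at a prescribed size. The
basis used below, and the shift along it, are familiar from the theory
of recognizable series \cite{BR}.

\subsubsection{A test point}
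Let $\ep_1,\dots,\ep_m$ be the standard basis of $\C^m$. For any tuple
$Z\in M_m(\C)^d$ with $L(Z)$ invertible, define $y_s(Z)\in\C^e$ by
\[
 R(Z)(c\otimes\ep_1)=\sum_{s=1}^my_s(Z)\otimes\ep_s .
\]

\begin{lemma}\label{l:test}
If $m\ge e$, every nonempty open set $\cO\subseteq(\dom r)_m$ contains a
point $Z$ for which $y_1(Z),\dots,y_e(Z)$ is a basis of $\C^e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:min}, we can choose successively a basis $u_1,\dots,u_e$
of $\C^e$ with
\[
 u_1=Jc,\qquad u_s=JC_{j_s}u_{t_s}\quad(t_s<s,\ \ 2\le s\le e),
\]
because the span of $u_1,\dots,u_{s-1}$ is not invariant. Let $N_j$ be
the sum of the matrix units $\ep_s\ep_{t_s}^*$ over those $s$ with
$j_s=j$. The $N_j$ are strictly lower triangular, so $L(N)$ is
invertible, and
\[
 L(N)\sum_{s=1}^eu_s\otimes\ep_s
 =\sum_{s=1}^eJu_s\otimes\ep_s-\sum_{s=2}^eC_{j_s}u_{t_s}\otimes\ep_s
 =c\otimes\ep_1 .
\]
Thus $y_s(N)=u_s$ for $s\le e$. By Cramer's rule,
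\[
 (\det L(Z))^e\,\det\begin{pmatrix}y_1(Z)&\cdots&y_e(Z)\end{pmatrix}
\]
is a polynomial in the entries of $Z$, and it is nonzero at $N$. Since a
real basis of $\bS_m^d$ is a complex basis of $M_m(\C)^d$, this
polynomial cannot vanish throughout $\cO$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{p:max}}
Let $(A,X)\in\cD$, and let $H$ be a hermitian $\vg$-tuple of the same
size. For small real $t\neq0$, both points $(A,X\pm tH)$ lie in $\cD$.
Add the two instances of \eqref{e:taylor}, use convexity, divide by
$t^2$ and let $t\to0$. The result is
\begin{equation}\label{e:second}
 \eta^*R(A,X)\,\eta\succeq0,\qquad\text{where}\quad
 \eta=V\Delta B=\Big(\sum_iT_i\otimes H_i\Big)R(A,X)c .
\end{equation}

Now fix $P\in\cD_n$ and $\xi\in\ran T\otimes\C^n$. Choose $Z\in\cD_m$ by
Lemma~\ref{l:test}. The vectors $T_iy_s(Z)$ span $\ran T$, so
$\xi=\sum_{i,s}T_iy_s(Z)\otimes v_{i,s}$ for some $v_{i,s}\in\C^n$.
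Define $K_i:\C^m\to\C^n$ by $K_i\ep_s=v_{i,s}$, and apply
\eqref{e:second} with
\[
 (A,X)=P\oplus Z,\qquad H_i=\begin{pmatrix}0&K_i\\K_i^*&0\end{pmatrix}.
\]
Since $R(P\oplus Z)=R(P)\oplus R(Z)$,
\[
 \eta\,(0\oplus\ep_1)
 =\Big(\sum_{i,s}T_iy_s(Z)\otimes K_i\ep_s\Big)\oplus0=\xi\oplus0 .
\]
Hence $\xi^*R(P)\xi\ge0$. As $\xi$ was arbitrary, $R_T(P)\succeq0$.\qed

\subsubsection{Proof of Theorem~\ref{t:domain}}
The set $\domp r$ is free, because $L$ and $R_T$ respect direct sums and
unitary conjugation. If $(A,X)\in\domp r$, then by
Lemma~\ref{l:slice}\ref{i:pos} the slice over $A$ is
\[
 \{X+H:\ I-Q\,\hT(H)\,Q\succ0\},
\]
which is open and convex. If $X+H$ and $X-H$ both lie in this slice,
the last term of \eqref{e:taylor} is positive semidefinite for each, so
\[
 r(A,X\pm H)\succeq r(A,X)\pm B^*\Delta B .
\]
Adding these inequalities shows that $r$ is convex in $x$ on $\domp r$.

A full set $\cD$ contains a free open set $\cU$ with
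$\cU_1\ne\emptyset$. Taking direct sums gives $\cU_e\neq\emptyset$. Thus
Proposition~\ref{p:max} applies, with $m=e$, to every full domain of
partial convexity.\qed

\subsection{The realizations}

\begin{proof}[Proof of Theorem~\ref{t:root}]
The set $\domvp r$ is free and vertebral, and each of its slices is
either empty or a slice of $\domp r$. So item~\ref{i:1} follows from
Theorem~\ref{t:domain}. By the same theorem, if $\cD$ is a full
vertebral domain of convexity and $(A,X)\in\cD$, then both $(A,X)$ and
$(A,0)$ lie in $\domp r$. This is item~\ref{i:2}. Items~\ref{i:3}
and~\ref{i:4} are Lemma~\ref{l:slice} at the base point $(A,0)$ with
$H=X$, for which
\[
 W=w(A),\qquad \Delta B=\ell(A,X),\qquad r(A,0)+B^*\Delta B=f(A,X).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:poly}]
If \eqref{e:poly} holds and $w(A)\succeq0$, then
\[
 p(A,X+H)+p(A,X-H)-2p(A,X)=2\,\ell(A,H)^*w(A)\ell(A,H)\succeq0 .
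\]
This proves sufficiency and the last assertion.

For necessity, assume $p\ne0$ and take an SMR of $r=p$. If the word
$\omega$ is longer than $\deg p$, then \eqref{e:coeff} gives
\[
 [G^\omega G^\nu Jc,\,G^\mu Jc]=r_{\mu^*\omega\nu}=0
\]
for all words $\mu,\nu$, where $\mu^*$ is $\mu$ reversed. By
Lemma~\ref{l:min}, $G^\omega=0$. We have recovered the known fact
\cite{KV} that $R$ is a polynomial. In particular $L$ is invertible
everywhere, and the functions \eqref{e:data} are polynomials.

Let $(A,X)\in\cD$, so that $(A,X)\in\domp r$ by Theorem~\ref{t:domain}.
By Lemma~\ref{l:slice}\ref{i:pos}, $I-tQ\hT(H)Q$ is invertible for every
$H$ and every real $t$. The hermitian matrix $Q\hT(H)Q$ is therefore
zero, and $R_T(A,X+H)=Q^2$ for all $H$. Taking $H=-X$ shows that
$R_T(A,X)=w(A)\succeq0$. Now \eqref{e:taylor} at the base point $(A,0)$
shows that \eqref{e:poly} holds on $\cD$. Since $\cD$ has interior at
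every level, \eqref{e:poly} holds for matrices of all sizes, and hence
as an identity of polynomials.
\end{proof}

\section{$xy$-convex polynomials}
We prove Theorem~\ref{t:xy} by factoring the parts of $p$ of degree two
in $x$ and in $y$ separately, and then joining the factors. This
strategy is due to Balasubramanian, Hotwani and McCullough \cite{BHM},
who treat matrix coefficients and any number of variables. In the
present case their appeal to an nc sum of squares theorem can be
replaced by completing a square.

\begin{lemma}\label{l:half}
Suppose the symmetric polynomial $p(x,y)$ is convex in $x$ everywhere
and has degree at most two in $y$. Then its part of degree two in $x$ is
$\Phi^*\Phi$, where $\Phi=\Lambda_xx+\Lambda_{xy}xy+\Lambda_{yx}yx$ has
coefficients in $\C^2$.
\end{lemma}

\begin{proof}
By Corollary~\ref{c:poly}, this part is $\ell^*w(y)\ell$ with
$\ell=\sum_{j\ge0}v_jxy^j$ for some vectors $v_j$, and $w\succeq0$ on
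$\R$. Thus it equals
\[
 \sum_{i,j}y^ix\,\fM_{ij}(y)\,xy^j,\qquad \fM_{ij}=v_i^*wv_j,
\]
and the matrix $\fM(t)$ is positive semidefinite for $t\in\R$. Terms
with different $(i,j)$ involve different words, so
$\deg\fM_{ij}\le2-i-j$. Hence $\fM_{jj}=0$ for $j\ge2$, and by
positivity only the indices $0$ and $1$ contribute.

The entry $\fM_{11}$ is a constant $\delta\ge0$. Write
$\fM_{10}=\sqrt\delta\,\alpha$ with $\alpha$ affine, taking $\alpha=0$
if $\delta=0$. Then $\fM_{00}-|\alpha|^2$ is nonnegative on $\R$ and has
degree at most two, so it equals $|\beta|^2$ for a complex affine
polynomial $\beta$. The vectors defined by
\[
 \Lambda_x+t\Lambda_{yx}=\begin{pmatrix}\alpha(t)\\ \beta(t)\end{pmatrix},
 \qquad \Lambda_{xy}=\begin{pmatrix}\sqrt\delta\\0\end{pmatrix}
\]
have Gram matrix $(\fM_{ij}(t))_{i,j=0}^1$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{t:xy}}
Suppose $p$ is $xy$-convex. Using
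$E=\frac1{\sqrt2}\begin{pmatrix}I&I\end{pmatrix}^*$ with the pair
$(X\oplus X',Y\oplus Y)$ shows that $p$ is convex in $x$, and likewise
it is convex in $y$. By Corollary~\ref{c:poly} it has degree at most two
in each variable. By Lemma~\ref{l:half}, its parts of degree two in $x$
and in $y$ are $\Phi^*\Phi$ and $\Psi^*\Psi$ respectively, where
\[
 \Phi=\Lambda_xx+\Lambda_{xy}xy+\Lambda_{yx}yx,\qquad
 \Psi=\Lambda_yy+\Lambda'_{xy}xy+\Lambda'_{yx}yx .
\]
The words $yx^2y$, $xyxy$ and $xy^2x$ belong to both parts. Comparing
their coefficients shows that the pairs $(\Lambda_{xy},\Lambda_{yx})$
and $(\Lambda'_{xy},\Lambda'_{yx})$ have the same Gram matrix. After
multiplying $\Psi$ by a $2\times2$ unitary, we may assume the pairs are
equal. Let $\Lambda=\Phi+\Lambda_yy$. Its parts of degree one in $x$ and
in $y$ are $\Phi$ and $\Psi$. Therefore $\lambda=p-\Lambda^*\Lambda$ has
degree at most one in each variable, so it is a symmetric $xy$-pencil.

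Conversely, for $X,Y,E$ as in the definition of $xy$-convexity,
compression by $E$ commutes with the evaluation of any $xy$-pencil.
Since $EE^*\preceq I$, every $\lambda+\Lambda^*\Lambda$ is
$xy$-convex.\qed

\begin{remark}\rm
One square does not suffice. For $p=xy^2x+yx^2y$, the vectors
$\Lambda_{xy}$ and $\Lambda_{yx}$ must be orthonormal.
\end{remark}

\end{document}
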